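\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\BR{\mathbb{R}}
\newcommand\BT{\mathbb{T}}
\newcommand\bg{\mathbf{g}}
\newcommand\One{\mathbf{1}}
\newcommand\Dom{\mathrm{Dom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ric{\operatorname{Ric}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert{#1}\Vert_{#2}}

\begin{document}

\title[Best constants in the Calder\'on--Zygmund inequality]
{Best constants in the Calder\'on--Zygmund inequality \\ for the Hessian below $L^2$}
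\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a complete Riemannian manifold of dimension $n\geq 3$ with Ricci
curvature bounded from below. For $1<p\leq 2$ we determine the best constant in
front of the Laplacian in the $L^p$ Calder\'on--Zygmund inequality for the Hessian.
It equals $\bigl(\frac1n+\frac{n-1}{n(p-1)^2}\bigr)^{1/2}$ on every such manifold,
in particular on $\BR^n$. At the endpoint $p=1$, Ba\~nuelos, Hormozi and Volberg
obtained the weak type bound $2\sqrt{1-1/n}$ on $\BR^n$, and showed that it is sharp
for $n=2,3$. We settle the remaining dimensions: the bound is not sharp for any $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq 3$, with
metric $\bg$ and Riemannian measure $\mu$, and let $\cL=-\Delta$ be its nonnegative
Laplace--Beltrami operator. Our only geometric hypothesis is that
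\begin{equation}\label{f: Ricci}
\Ric\geq -(n-1)K\,\bg \qquad\hbox{for some } K\geq 0 .
\end{equation}
Functions are complex valued unless otherwise stated, and tensors are measured in the
Hilbert--Schmidt norm. The \emph{Calder\'on--Zygmund inequality} is the estimate
\begin{equation}\label{f: CZ}
\norm{\nabla^2\phi}{p}\leq C_1\,\norm{\cL\phi}{p}+C_2\,\norm{\phi}{p}
\qquad\forall \phi\in C_c^\infty(M).
\end{equation}
On $\BR^n$ it holds with $C_2=0$ for all $p$ in $(1,\infty)$ \cite{CZ}. Its systematic
study on noncompact manifolds began in \cite{GP}. Under (\ref{f: Ricci}) it holds for
$1<p\leq 2$, by a theorem of J.~Cao, L.-J.~Cheng and A.~Thalmaier \cite{CCT}, whereas
for large $p$ it may fail even in positive curvature \cite{MV}.

A classical problem is to find the best constant $C_1$. Sharp $L^p$ bounds for real
scalar combinations of second order Riesz transforms, such as $R_1^2-R_2^2$, follow
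from D.L.~Burkholder's martingale inequalities \cite{Bu,GMS}. In the plane the full
Hessian is governed by the Beurling--Ahlfors transform, whose norm has recently been
computed by A.~Agazzi et al.\ \cite{A}; see also \cite{Gu} for real functions. We know
of no exact value for the full Hessian when $n\geq 3$ and $1<p<2$, even on $\BR^n$.
Our first result (Theorem~\ref{t: Lp}) is that for $1<p\leq 2$ the best constant is
\begin{equation}\label{f: Cnp}
C_{n,p}=\Bigl(\frac1n+\frac{n-1}{n\,(p-1)^2}\Bigr)^{1/2}
\end{equation}
on every manifold satisfying (\ref{f: Ricci}), and that one may take $C_2=0$ when $K=0$.

For $p=1$ the substitute for (\ref{f: CZ}) is a weak type estimate. R.~Ba\~nuelos,
M.~Hormozi and A.~Volberg \cite[Theorem~1.2]{BHV} proved that the weak type $(1,1)$
norm of $\nabla^2\Delta^{-1}$ on $\BR^n$ is at most $2\sqrt{1-1/n}$. They showed that
this is the exact value for $n=2,3$, and left the higher dimensions undecided. Their
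bound and (\ref{f: Cnp}) come from the same decomposition, so that one might expect
both to be sharp for all $n$. Our second result (Theorem~\ref{t: weak}) is that the
weak type norm is \emph{strictly smaller} than $2\sqrt{1-1/n}$ for every $n\geq 4$.
The obstruction is the integral identity satisfied by the minors of order four of a
Hessian, which is void in dimensions two and three.

Both proofs split $\cL\phi$ into a bounded function and the Laplacian of a potential
that vanishes outside a set of controlled measure. Since $\nabla^2$ is local, the
second piece makes no contribution outside that set. Locality was used in this way, for
Hardy space atoms with compactly supported potentials, in \cite{MMV}. The splitting we
need goes back to H.~Br\'ezis and W.~Strauss \cite{BS}. It was applied to Riesz
transforms by Y.~Ouyang, D.~Spector and C.B.~Stockdale \cite{OSS}, and then in
\cite{CJLL,Ou,BHV}. Proposition~\ref{p: level} below is the analogue, for the trace free
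Hessian, of the quasiconvexity of \v{S}ver\'ak's function, which was obtained with the
method of \cite{A}. The integration over levels that follows it is taken from \cite{BM}.
Constants of the form (\ref{f: Cnp}) appear for martingale transforms in \cite{BJV,Iv}.

We do not treat the range $p>2$, nor the case $n=2$. Moreover, the proof of
Theorem~\ref{t: weak} uses compactness, and gives neither the exact weak type norm nor
the size of the gap.

The paper is arranged as follows. Section~\ref{s: background} fixes the notation and
collects some standard facts. In Section~\ref{s: decomposition} we prove the
decomposition and deduce an integral inequality at each level. Section~\ref{s: Lp}
contains the $L^p$ theorem. It relies on an elementary inequality, which is proved in
Section~\ref{s: lemma}. The weak type theorem is the subject of Section~\ref{s: weak}.
The letter $C$ stands for a constant whose value may differ at each occurrence.

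\section{Notation and background material}\label{s: background}

Throughout,
$$
r=\sqrt{1-1/n}.
$$
If $A$ is a complex symmetric $2$-tensor, we write $A^\circ=A-n^{-1}(\tr A)\,\bg$ for its
trace free part. Thus
$$
|A|^2=|A^\circ|^2+|\tr A|^2/n .
$$
The operator $\cL$ is essentially self adjoint on $C_c^\infty(M)$ \cite{Str}. Hence the
domain $\Dom(\cL)$ of its closure consists of all $v$ in $L^2(M)$ such that the
distribution $\cL v$ is in $L^2(M)$.

\begin{remark}\label{r: local}
The gradient of a Sobolev function vanishes almost everywhere on its zero set
\cite[Lemma~7.7]{GT}. Applying this twice, we see that if $v$ is in
$W^{2,2}_{\mathrm{loc}}(M)$, then $\nabla^2v=0$ almost everywhere on $\{v=0\}$.
\end{remark}

\begin{lemma}\label{l: Bochner}
If $\delta\geq nK/2$, then
$$
\norm{(\nabla^2\psi)^\circ}{2}\leq r\,\norm{(\cL+\delta)\psi}{2}
\qquad\forall\psi\in\Dom(\cL).
$$
If $M$ is flat and $\delta=0$, then equality holds.
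\end{lemma}

\begin{proof}
It is enough to consider $\psi$ in $C_c^\infty(M)$. By Bochner's formula and (\ref{f: Ricci}),
$$
\norm{\nabla^2\psi}{2}^2\leq\norm{\cL\psi}{2}^2+(n-1)K\,(\cL\psi,\psi),
$$
with equality if $M$ is flat and $K=0$. Subtracting $\norm{\cL\psi}{2}^2/n$ gives
$$
\norm{(\nabla^2\psi)^\circ}{2}^2\leq r^2\,\bigl[\norm{\cL\psi}{2}^2+nK\,(\cL\psi,\psi)\bigr]
\leq r^2\,\norm{(\cL+\delta)\psi}{2}^2 . \qedhere
$$
\end{proof}

\begin{remark}\label{r: torus}
By a \emph{torus} we mean $\BT=\BR^n/\ell\mathbb{Z}^n$, with $\ell>0$ and the flat metric.
We shall use two classical facts.
\begin{enumerate}
\item[(i)] If $\psi$ is in $W^{2,2}(\BT)$ and $\Delta\psi$ is in $L^6(\BT)$, then
$\norm{\nabla^2\psi}{6}\leq C\,\norm{\Delta\psi}{6}$. By scaling, $C$ does not depend on $\ell$.
\item[(ii)] Let $\sigma_4(A)$ be the sum of the principal minors of order four of $A$.
Minors of a Hessian are divergences, so that $\int_\BT\sigma_4(\nabla^2\psi)\wrt x=0$ for
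every $\psi$ in $W^{2,4}(\BT)$.
\end{enumerate}
\end{remark}

\section{A decomposition with localised potential}\label{s: decomposition}

The following lemma is a form of the Br\'ezis--Strauss decomposition; compare
\cite[Section~2]{BHV} and \cite{Ou}. We prove the version that we need.

\begin{lemma}\label{l: dec}
Suppose that $\delta>0$, or that $\delta=0$ and $M$ is compact. Let $\phi$ be in
$C_c^\infty(M)$, let $h>0$, and set $f=(\cL+\delta)\phi$. Then there exist $\psi$ in
$\Dom(\cL)$ and a measurable set $\Omega$ such that, with $g=(\cL+\delta)\psi$,
\begin{enumerate}
\item[(i)] $|g|\leq h$ a.e.\ on $M$, and $|g|=h$ a.e.\ on $\Omega$;
\item[(ii)] $g=f$ and $\nabla^2\psi=\nabla^2\phi$ a.e.\ on $\Omega^c$;
\item[(iii)] $h\,\mu(\Omega)\leq\int_\Omega|f|\wrt\mu$.
\end{enumerate}
In particular, $\norm{g}{1}\leq\norm{f}{1}$.
\end{lemma}

\begin{proof}
Denote by $Q$ the sesquilinear form of $\cL+\delta$, and by $V$ the space
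$W^{1,2}(M)\cap L^1(M)$. Consider the functional
$$
J(v)=\tfrac12\,Q(\phi-v,\phi-v)+h\,\norm{v}{1}\qquad\forall v\in V .
$$
A minimising sequence is bounded in $V$ (when $\delta=0$ we use Poincar\'e's inequality).
By Rellich's theorem, Fatou's lemma and the weak lower semicontinuity of $Q$, the functional
$J$ has a minimiser $v$. Set $\psi=\phi-v$ and $\Omega=\{v\neq 0\}$.

Comparing $J(v)$ with $J(v+t\eta)$ for small complex $t$, we obtain that
$|Q(\psi,\eta)|\leq h\,\norm{\eta}{1}$ for all $\eta$ in $V$. Hence there is a function $g$
such that $|g|\leq h$ and
\begin{equation}\label{f: EL}
Q(\psi,\eta)=\int_M g\,\overline\eta\wrt\mu\qquad\forall\eta\in V .
\end{equation}
Differentiating $J((1+t)v)$ at $t=0$ gives $\Re\int_M g\,\overline v\wrt\mu=h\,\norm{v}{1}$.
Therefore $g=h\,v/|v|$ a.e.\ on $\Omega$, and (i) follows.

Next, take $\eta=v/\max(|v|,\varepsilon)$ in (\ref{f: EL}). This function is the composition
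of $v/\varepsilon$ with the projection onto the unit disc, which is a monotone Lipschitz map.
Hence $\eta$ is in $V$ and $\Re Q(v,\eta)\geq 0$. Consequently
$$
h\int_M\min\bigl(1,|v|/\varepsilon\bigr)\wrt\mu=\Re Q(\psi,\eta)\leq\Re Q(\phi,\eta)
\leq\int_\Omega|f|\wrt\mu ,
$$
and (iii) follows by letting $\varepsilon$ tend to $0$.

Finally, $(\cL+\delta)v=f-g$ in the sense of distributions, so that $v$ is in
$W^{2,2}_{\mathrm{loc}}(M)$ by elliptic regularity. Remark~\ref{r: local} now gives (ii).
By (i)--(iii), $\norm{g}{1}\leq\norm{f}{1}$. Thus $g$ is in $L^2(M)$, and $\psi$ is in $\Dom(\cL)$.
\end{proof}

\begin{definition}
For $h>0$ and $x,y\geq 0$ we set
$$
L_h(x,y)=\begin{cases} y^2-x^2 & \hbox{if } x+y\leq h,\\ h^2-2hx & \hbox{if } x+y>h.\end{cases}
$$
\end{definition}

\begin{proposition}\label{p: level}
Suppose that $\delta>0$, that $\delta\geq nK/2$ and that $\phi$ is in $C_c^\infty(M)$. Set
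$x=|(\cL+\delta)\phi|$ and $y=|(\nabla^2\phi)^\circ|/r$. Then
$$
\int_M L_h(x,y)\wrt\mu\leq 0\qquad\forall h>0 .
$$
\end{proposition}

\begin{proof}
Let $\psi$, $g$ and $\Omega$ be as in Lemma~\ref{l: dec}. By parts (i) and (ii) of that lemma
and Lemma~\ref{l: Bochner},
$$
\int_{\Omega^c}y^2\wrt\mu\leq\norm{g}{2}^2=\int_{\Omega^c}x^2\wrt\mu+h^2\mu(\Omega).
$$
By part (iii), $h^2\mu(\Omega)\leq\int_\Omega(2hx-h^2)\wrt\mu$. Hence
\begin{equation}\label{f: two pieces}
\int_{\Omega^c}(y^2-x^2)\wrt\mu+\int_\Omega(h^2-2hx)\wrt\mu\leq 0 .
\end{equation}
Now observe that $(y^2-x^2)-(h^2-2hx)=y^2-(h-x)^2$. It follows that $L_h(x,y)\leq h^2-2hx$
everywhere, and that $L_h(x,y)\leq y^2-x^2$ whenever $x\leq h$. The last condition holds
a.e.\ on $\Omega^c$, so that (\ref{f: two pieces}) implies the required inequality.
\end{proof}

\section{The best constant in $L^p$}\label{s: Lp}

We need the following pointwise inequality. It belongs to the circle of results in
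\cite{BJV,Iv}; a direct proof will be given in Section~\ref{s: lemma}.

\begin{lemma}\label{l: major}
Suppose that $1<p<2$ and $0<\theta\leq 1/2$, and set $\beta=1/(p-1)$. Then there exists
$c>0$ such that
$$
(y^2+\theta x^2)^{p/2}-(\beta^2+\theta)^{p/2}\,x^p\leq c\,(y-\beta x)\,(x+y)^{p-1}
\qquad\forall x,y\geq 0 .
$$
\end{lemma}

\begin{theorem}\label{t: Lp}
Suppose that $n\geq 3$, that $M$ satisfies (\ref{f: Ricci}) and that $1<p\leq 2$. Let
$C_{n,p}$ be as in (\ref{f: Cnp}). The following hold:
\begin{enumerate}
\item[(i)] for every $\phi$ in $C_c^\infty(M)$
$$
\bigl\Vert\nabla^2\phi-\tfrac K2\,\phi\,\bg\bigr\Vert_p\leq
C_{n,p}\,\bigl\Vert(\cL+\tfrac{nK}2)\phi\bigr\Vert_p ,
$$
so that (\ref{f: CZ}) holds with $C_1=C_{n,p}$ and $C_2=K(\sqrt n+n\,C_{n,p})/2$;
\item[(ii)] if (\ref{f: CZ}) holds with some constants $C_1$ and $C_2$, then $C_1\geq C_{n,p}$.
\end{enumerate}
In particular, if $\Ric\geq 0$, then $C_{n,p}$ is the best constant in the inequality
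$\norm{\nabla^2\phi}{p}\leq C\,\norm{\cL\phi}{p}$.
\end{theorem}

\begin{proof}
First we prove (i). Fix $\delta>nK/2$, define $x$ and $y$ as in Proposition~\ref{p: level},
and set $\theta=1/(n-1)$ and $\beta=1/(p-1)$. The tensor $\nabla^2\phi-(\delta/n)\,\phi\,\bg$
has trace $-(\cL+\delta)\phi$ and trace free part $(\nabla^2\phi)^\circ$. Hence
$$
\bigl|\nabla^2\phi-(\delta/n)\,\phi\,\bg\bigr|^2=r^2\,(y^2+\theta x^2).
$$
Moreover $C_{n,p}^2=r^2(\beta^2+\theta)$. Thus it suffices to show that
\begin{equation}\label{f: goal}
\int_M(y^2+\theta x^2)^{p/2}\wrt\mu\leq(\beta^2+\theta)^{p/2}\int_Mx^p\wrt\mu ,
\end{equation}
and then to let $\delta$ decrease to $nK/2$.

If $p=2$, then (\ref{f: goal}) is Lemma~\ref{l: Bochner}. If $1<p<2$, then, with $s=x+y$,
\begin{align*}
\int_0^\infty L_h(x,y)\,h^{p-3}\wrt h
&=\frac{s^p}{p}-\frac{2x\,s^{p-1}}{p-1}+\frac{(y-x)\,s^{p-1}}{2-p}\\
&=\frac{2}{p\,(2-p)}\,(y-\beta x)\,(x+y)^{p-1}.
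\end{align*}
The integral of $|L_h(x,y)|\,h^{p-3}$ is at most $C\,s^p$, so that Fubini's theorem applies.
Proposition~\ref{p: level} then gives
$$
\int_M(y-\beta x)\,(x+y)^{p-1}\wrt\mu\leq 0 .
$$
Since $n\geq 3$, we have that $\theta\leq 1/2$, and (\ref{f: goal}) follows from
Lemma~\ref{l: major}.

Next we prove (ii). Choose a nonzero real function $\chi$ in $C_c^\infty(\BR)$, and for each
positive integer $k$ define a radial function $\phi_k$ on $\BR^n$ by
$$
\phi_k(z)=-\int_{|z|}^\infty t^{1-n/p}\,\chi\Bigl(\frac{\log t}{k}\Bigr)\wrt t .
$$
This function is constant near the origin and belongs to $C_c^\infty(\BR^n)$. Write
$u=k^{-1}\log|z|$. The eigenvalues of $|z|^{n/p}\,\nabla^2\phi_k(z)$ are $\chi(u)$, with
multiplicity $n-1$, and $(1-n/p)\,\chi(u)+\chi'(u)/k$. Integrating in polar coordinates, with
$u$ as the radial variable, we find that
$$
\lim_{k\to\infty}\frac{\norm{\nabla^2\phi_k}{p}}{\norm{\Delta\phi_k}{p}}
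=\frac{\bigl(n-1+(1-n/p)^2\bigr)^{1/2}}{n-n/p}=C_{n,p}.
$$
Now fix $k$, and apply (\ref{f: CZ}) to $\varepsilon^2\phi_k(z/\varepsilon)$, where $z$ denotes
normal coordinates at a point of $M$. After rescaling, the covariant Hessian of this function
converges uniformly to the Euclidean Hessian of $\phi_k$ as $\varepsilon$ tends to $0$, whereas
the function itself is $O(\varepsilon^2)$. Hence
$\norm{\nabla^2\phi_k}{p}\leq C_1\,\norm{\Delta\phi_k}{p}$ on $\BR^n$ for every $k$, and (ii) follows.
\end{proof}

\section{The weak type constant}\label{s: weak}

\begin{definition}
We denote by $w_n$ the least constant such that
\begin{equation}\label{f: weak}
\lambda\,\bigl|\{|\nabla^2\phi|>\lambda\}\bigr|\leq w_n\,\norm{\Delta\phi}{1}
\qquad\forall\phi\in C_c^\infty(\BR^n)\quad\forall\lambda>0 .
\end{equation}
\end{definition}

\begin{remark}
The number $w_n$ is the weak type $(1,1)$ norm of $\nabla^2\Delta^{-1}$ on all of $L^1(\BR^n)$.
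Indeed, by Liouville's theorem $\Delta C_c^\infty(\BR^n)$ is dense in the space of integrable
functions with integral $0$. Since $\nabla^2\Delta^{-1}$ is continuous from $L^1$ to
$L^{1,\infty}$, the weak type inequality with constant $w_n$ extends to that space. For a general
$f$, apply it to $f-f(\cdot-z)$ and let $|z|$ tend to infinity. The right-hand side is at most
$2w_n\norm{f}{1}$, and the lower limit of the left-hand side is at least
$2\lambda\,|\{|\nabla^2\Delta^{-1}f|>\lambda\}|$.
\end{remark}

\begin{theorem}\label{t: weak}
If $n\geq 4$, then $w_n<2\sqrt{1-1/n}$.
\end{theorem}

The proof requires two lemmata. The first identifies the cases of equality in the pointwise
inequality behind the bound of \cite{BHV}. Denote by $\Sigma$ the set of all complex symmetric
$n\times n$ matrices $A$ such that $|\tr A|\leq 1$, and set
\begin{align*}
\cS&=\{A\in\Sigma:|A|\geq r\hbox{ or }|\tr A|=1\},\\
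\cE_1&=\{\omega I/n:\omega\in\mathbb{C},\ |\omega|=1\},\\
\cE_2&=\{A\in\Sigma:\tr A=0,\ |A|=r\}.
\end{align*}
Define the function $d$ on $\Sigma$ by
$$
d(A)=|A^\circ|^2+r^2\,\bigl(2\,|\tr A|-|\tr A|^2\bigr)-r^2\,\One_{\cS}(A).
$$

\begin{lemma}\label{l: deficit}
The function $d$ is nonnegative and lower semicontinuous, and its zero set is
$\{0\}\cup\cE_1\cup\cE_2$. Furthermore, $d(A)\geq|A^\circ|^2+r^2\,|\tr A|$ for all $A$ in
$\Sigma\setminus\cS$.
\end{lemma}

\begin{proof}
Lower semicontinuity holds because $\cS$ is closed. Write $t=|\tr A|$. The last assertion
follows from $2t-t^2\geq t$, and shows that $0$ is the only zero of $d$ outside $\cS$. If $t=1$,
then $d(A)=|A^\circ|^2$, which vanishes exactly on $\cE_1$. If $|A|\geq r$, then, since
$r^2+1/n=1$,
$$
d(A)=(|A|^2-r^2)+t\,(2r^2-t).
$$
As $2r^2>1$, this is nonnegative and vanishes exactly on $\cE_2$.
\end{proof}

The second lemma is a one-sided companion of Proposition~\ref{p: level}. It will show that only
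a small part of $\cE_2$ is available to an extremising sequence. We write
$\langle A,Z\rangle=\sum_{i,j}A_{ij}\overline{Z}_{ij}$.

\begin{lemma}\label{l: half space}
Suppose that $Z$ is a complex symmetric matrix and that $\lambda>0$. Set
$\rho=\max\{|\xi^TZ\xi|:\xi\in\BR^n,\ |\xi|=1\}$ and $Y(A)=\Re\langle A,Z\rangle$, and define
$$
\Psi_{Z,\lambda}(A)=\begin{cases}(Y(A)-\lambda)^2-\rho^2\,|\tr A|^2
&\hbox{if } Y(A)+\rho\,|\tr A|>\lambda,\\ 0&\hbox{otherwise.}\end{cases}
$$
Then $\Psi_{Z,\lambda}$ is continuous, and for every torus $\BT$
$$
\int_\BT\Psi_{Z,\lambda}(\nabla^2\psi)\wrt x\leq 0\qquad\forall\psi\in W^{2,2}(\BT).
$$
\end{lemma}

\begin{proof}
Continuity is clear. Set $k=\lambda-Y(\nabla^2\psi)$. Then $k$ is in $L^2(\BT)$ and has mean
$\lambda>0$. Consider the functional
$$
w\mapsto\int_\BT\bigl(\tfrac12\,|\nabla w|^2+k_+\,|w|-k_-\,w\bigr)\wrt x
$$
on real functions in $W^{1,2}(\BT)$. It does not increase when $w$ is replaced by $|w|$. On
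nonnegative functions it equals $\int_\BT(\frac12|\nabla w|^2+kw)\wrt x$, and it is coercive there
by Poincar\'e's inequality, because the mean of $k$ is positive. Hence it has a minimiser
$w\geq 0$. Set $\Omega=\{w>0\}$.

As in the proof of Lemma~\ref{l: dec}, the variations $w+t\eta$ and $(1+t)w$ show that
$\gamma=\Delta w+k_-$ is a function such that $|\gamma|\leq k_+$, and that $\gamma=k_+$ on $\Omega$.
In particular, $w$ is in $W^{2,2}(\BT)$. By Remark~\ref{r: local}, $\nabla^2w=0$ a.e.\ on $\Omega^c$,
so that $k_-\leq k_+$ there. Thus
\begin{equation}\label{f: obstacle}
\Delta w=k\,\One_\Omega,\qquad\hbox{and}\qquad k\geq 0\quad\hbox{a.e.\ on }\Omega^c .
\end{equation}

Denote by $D$ the operator $\sum_{i,j}\overline{Z}_{ij}\,\partial_i\partial_j$. Since $\Delta w$ has
integral $0$, and $D$ commutes with $\Delta$,
$$
\norm{\Delta w}{2}^2=\int_\BT k\,\Delta w\wrt x=-\Re\int_\BT D\psi\,\Delta w\wrt x
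=-\Re\int_\BT\Delta\psi\,Dw\wrt x .
$$
Now $Dw$ vanishes a.e.\ on $\Omega^c$, and $\norm{Dw}{2}\leq\rho\,\norm{\Delta w}{2}$ by Plancherel's
theorem. Hence $\norm{\Delta w}{2}\leq\rho\,\norm{\One_\Omega\,\Delta\psi}{2}$, that is,
$$
\int_\Omega\bigl(k^2-\rho^2\,|\Delta\psi|^2\bigr)\wrt x\leq 0 .
$$
It remains to check that
$\Psi_{Z,\lambda}(\nabla^2\psi)\leq(k^2-\rho^2|\Delta\psi|^2)\,\One_\Omega$ almost everywhere. Where
$k\geq\rho\,|\Delta\psi|$, the left-hand side vanishes and the right-hand side is nonnegative. Where
$k<\rho\,|\Delta\psi|$, the two sides agree on $\Omega$, and on $\Omega^c$ the left-hand side is
negative by (\ref{f: obstacle}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: weak}]
We argue by contradiction, and assume that $w_n\geq 2r$. By homogeneity, there are nonzero
functions $\phi_j$ in $C_c^\infty(\BR^n)$ such that
\begin{equation}\label{f: almost}
r\,\bigl|\{|\nabla^2\phi_j|>r\}\bigr|\geq(2r-1/j)\,m_j,\qquad\hbox{where } m_j=\norm{\Delta\phi_j}{1}.
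\end{equation}

\emph{Step I: reduction to bounded Laplacians.} Regard $\phi_j$ as a function on a sufficiently
large torus $\BT_j$, and apply Lemma~\ref{l: dec} with $\delta=0$ and $h=1$. Denote by $\psi_j$ the
resulting function, and set $A_j=\nabla^2\psi_j$. Then $A_j$ takes values in $\Sigma$, and
$\norm{\tr A_j}{1}\leq m_j$. Moreover, $A_j$ is in $\cS$ almost everywhere on $\{|\nabla^2\phi_j|>r\}$,
because $|\tr A_j|=1$ on $\Omega$ and $A_j=\nabla^2\phi_j$ on $\Omega^c$.

Denote by $\nu_j$ the image of the measure $m_j^{-1}\wrt x$ on $\BT_j$ under $A_j$. By
Lemma~\ref{l: Bochner},
\begin{equation}\label{f: quadratic}
\int_\Sigma\bigl(|A^\circ|^2-r^2\,|\tr A|^2\bigr)\wrt\nu_j=0 .
\end{equation}
Together with Lemma~\ref{l: deficit} and (\ref{f: almost}), this gives
$$
0\leq\int_\Sigma d\wrt\nu_j=2r^2\int_\Sigma|\tr A|\wrt\nu_j-r^2\,\nu_j(\cS)
\leq 2r^2\Bigl(\int_\Sigma|\tr A|\wrt\nu_j-1\Bigr)+\frac rj .
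$$
Since $\int_\Sigma|\tr A|\wrt\nu_j\leq 1$, we conclude that
\begin{equation}\label{f: limits}
\lim_{j\to\infty}\int_\Sigma d\wrt\nu_j=0\qquad\hbox{and}\qquad
\lim_{j\to\infty}\int_\Sigma|\tr A|\wrt\nu_j=1 .
\end{equation}
Furthermore, by Remark~\ref{r: torus}~(i),
\begin{equation}\label{f: sixth}
\int_\Sigma|A|^6\wrt\nu_j\leq C\int_\Sigma|\tr A|^6\wrt\nu_j\leq C .
\end{equation}

\emph{Step II: the limit measure.} We say that a continuous function $\Psi$ on $\Sigma$ is
\emph{admissible} if $|\Psi(A)|\leq C\,(|\tr A|+|A|^2+|A|^4)$. We claim that, after passing to a
subsequence, there is a finite positive measure $\nu$, supported in $\cE_1\cup\cE_2$, such that
\begin{equation}\label{f: convergence}
\lim_{j\to\infty}\int_\Sigma\Psi\wrt\nu_j=\int_\Sigma\Psi\wrt\nu\qquad\hbox{for every admissible }\Psi .
\end{equation}
Indeed, the set $\Sigma_0=\{A\in\Sigma:|A|<1/(2\sqrt n)\}$ does not meet $\cS$. By
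Lemma~\ref{l: deficit}, $|\Psi|\leq C\,d$ on $\Sigma_0$, so that the integrals over $\Sigma_0$ tend to
$0$ by (\ref{f: limits}). By (\ref{f: sixth}), the restrictions of the measures $\nu_j$ to the closed
set $\Sigma\setminus\Sigma_0$ have bounded masses and bounded sixth moments. Hence a subsequence
converges weakly to a finite measure $\nu$, and the integrals of continuous functions of at most
quartic growth converge too. Since $d$ is nonnegative and lower semicontinuous, $\int d\wrt\nu=0$
by (\ref{f: limits}). The claim now follows from Lemma~\ref{l: deficit}.

The choice $\Psi(A)=|\tr A|$ gives $\nu(\cE_1)=1$, by (\ref{f: limits}). The integrand in
(\ref{f: quadratic}) equals $-r^2$ on $\cE_1$ and $r^2$ on $\cE_2$. Therefore
\begin{equation}\label{f: masses}
\nu(\cE_1)=\nu(\cE_2)=1 .
\end{equation}

\emph{Step III: the support of $\nu$ in $\cE_2$.} Suppose that $B$ is in $\cE_2$ and in the support
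of $\nu$. We shall prove that
\begin{equation}\label{f: uniaxial}
B=\omega\,\bigl(I/n-\xi\otimes\xi\bigr)
\end{equation}
for some unimodular number $\omega$ and some unit vector $\xi$ in $\BR^n$.

Set $Z=B/r$, and define $\rho$ and $Y$ as in Lemma~\ref{l: half space}. Since $Z$ is trace free,
$|\xi^TZ\xi|=|\langle Z,I/n-\xi\otimes\xi\rangle|$. Now $|Z|=1$ and $|I/n-\xi\otimes\xi|=r$. By the
Cauchy--Schwarz inequality $\rho\leq r$, and equality implies (\ref{f: uniaxial}).

Assume that $\rho<r$, and choose $\lambda$ in $(\rho,r)$. The function $\Psi_{Z,\lambda}$ vanishes near
$0$ and grows at most quadratically, hence it is admissible. By Lemma~\ref{l: half space} and
(\ref{f: convergence}),
$$
\int_\Sigma\Psi_{Z,\lambda}\wrt\nu\leq 0 .
$$
On $\cE_1$ we have that $Y(A)+\rho\,|\tr A|=\rho<\lambda$, so that $\Psi_{Z,\lambda}$ vanishes there. On
$\cE_2$ it equals $(Y-\lambda)_+^2$, which is nonnegative, and is positive near $B$ because $Y(B)=r$.
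Hence the integral is positive. This contradiction proves (\ref{f: uniaxial}).

\emph{Step IV: the minors of order four.} Define
$$
P(A)=\frac1{2\pi}\int_0^{2\pi}\sigma_4\bigl(\Re(\mathrm{e}^{it}A)\bigr)\wrt t .
$$
This function is admissible, and $\int_\Sigma P\wrt\nu_j=0$ by Remark~\ref{r: torus}~(ii). Thus
$\int_\Sigma P\wrt\nu=0$. If $A$ is real and $|\omega|=1$, then $P(\omega A)=\frac38\,\sigma_4(A)$.
Set $a_n=\binom n4\,n^{-4}$. Then
$$
\sigma_4(I/n)=a_n\qquad\hbox{and}\qquad
\sigma_4(I/n-\xi\otimes\xi)=a_n-\binom{n-1}{3}\,n^{-3}=-3a_n .
$$
By (\ref{f: masses}) and (\ref{f: uniaxial}),
$$
0=\int_\Sigma P\wrt\nu=\tfrac38\,(a_n-3a_n)=-\tfrac34\,a_n .
$$
This is impossible, because $a_n>0$ when $n\geq 4$. The theorem is proved.
\end{proof}

\begin{remark}
The sequence $w_n$ is nondecreasing. To see this, apply (\ref{f: weak}) in dimension $n+1$ to
$\phi(z)\,\chi(t/R)$, where $\chi$ is a cut-off function which equals $1$ on $[0,1]$ and has
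$L^1$ norm close to $1$, and let $R$ tend to infinity. Since $w_3=2\sqrt{2/3}$
\cite[Theorem~1.2]{BHV}, we have that
$$
2\sqrt{2/3}\leq w_n<2\sqrt{1-1/n}\qquad\forall n\geq 4 .
$$
\end{remark}

\section{Proof of Lemma~\ref{l: major}}\label{s: lemma}

\emph{Step I: reduction to a numerical inequality.} By homogeneity and continuity we may assume
that $x=1$. Set
$$
q(y)=\frac{y^2+\theta}{(1+y)^2}\qquad\hbox{and}\qquad c=q(\beta)^{p/2-1}.
$$
We must show that the function
$$
H(y)=c\,(y-\beta)\,(1+y)^{p-1}-(y^2+\theta)^{p/2}+(\beta^2+\theta)^{p/2}
$$
is nonnegative on $[0,\infty)$. Clearly $H(\beta)=0$. Since $(p-1)\beta=1$,
$$
H'(y)=p\,y\,(1+y)^{p-2}\,\bigl[q(\beta)^{p/2-1}-q(y)^{p/2-1}\bigr].
$$
Thus $H'(y)$ has the sign of $q(y)-q(\beta)$ for $y>0$. The function $q$ decreases on $[0,\theta]$ and
increases on $[\theta,\infty)$, and $\beta>\theta$. Hence $H$ increases on $[\beta,\infty)$. On
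$[0,\beta]$ it decreases if $q(0)\leq q(\beta)$; otherwise it first increases and then decreases. In
either case it suffices to prove that $H(0)\geq 0$. Dividing $H(0)$ by $(\beta^2+\theta)^{p/2-1}$, we
see that this is equivalent to
\begin{equation}\label{f: numerical}
\theta\,\bigl[(1+\beta^2/\theta)^{1-p/2}-1\bigr]\leq\beta^2-\beta\,(1+\beta)^{2-p}.
\end{equation}
By the concavity of $t\mapsto(1+t)^{1-p/2}$, the left-hand side increases with $\theta$. So we may
assume that $\theta=1/2$.

If $\beta\geq 2$, then $q(0)\leq q(\beta)$, so that $H(0)\geq H(\beta)=0$, as required. It remains to
consider the case where $s=p-1$ is in $(1/2,1)$.

\emph{Step II: proof of (\ref{f: numerical}) for $\theta=1/2$ and $1/2<s<1$.} Set $a=1+s$ and
$b=(2+s^2)^{1/2}$. After multiplication by $s^2$, the inequality (\ref{f: numerical}) becomes
$$
s^s\,\bigl(2\,a^{1-s}+s\,b^{1-s}\bigr)\leq 2+s^2 .
$$
By concavity, $2\,a^{1-s}+s\,b^{1-s}\leq(2+s)\,m^{1-s}$, where $m=(2a+sb)/(2+s)$. Furthermore,
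$$
\log\frac{2+s}{2+s^2}\leq\frac{s\,(1-s)}{2+s^2}\qquad\hbox{and}\qquad
\log\frac1s\geq\frac{2\,(1-s)}{1+s}.
$$
Taking logarithms and dividing by $1-s$, we see that it is enough to prove that
\begin{equation}\label{f: last}
\log m+\frac{s}{2+s^2}\leq\frac{2s}{1+s}.
\end{equation}
Since $a+b<15/4$ and $2+s<3$,
$$
m-a=-\frac{s\,(2s-1)}{(2+s)(a+b)}\leq-\frac{4s\,(2s-1)}{45}.
$$
Also $\log(1+s)\leq s(6+s)/(6+4s)$, because the difference between the right-hand side and the
left-hand side vanishes at $0$ and has derivative $s^3/[(1+s)(3+2s)^2]$. We insert these two bounds
in the inequality $\log m\leq\log a+(m-a)/a$, and multiply by $(1+s)/s$. Then (\ref{f: last}) is seen
to follow from
$$
\frac{(1+s)(6+s)}{6+4s}-\frac{4\,(2s-1)}{45}+\frac{1+s}{2+s^2}\leq 2 .
$$
The first term equals $s/4+11/8-9/(24+16s)$, so that its derivative exceeds $1/4$, and a fortiori
$8/45$. Therefore the sum of the first two terms is at most its value at $s=1$, which is $59/45$. The
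third term is less than $11/16$, because the polynomial $11s^2-16s+6$ has no real zeros. Finally,
$59/45+11/16=1439/720<2$, and the lemma is proved. \qed

\end{document}
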